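\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\newcommand{\de}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Submersions from Calabi-Yau manifolds]{A short proof of the Tosatti-Zhang theorem on submersions from Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tosatti and Zhang proved that a holomorphic submersion from a compact K\"ahler manifold with trivial canonical bundle is locally trivial, and that in the projective case a finite unramified base change turns it into a product. We deduce this from a degree count on the total space, with no Hodge theory or deformation theory. We also correct a supplementary statement in the K\"ahler case.
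\end{abstract}
\maketitle

\section{Introduction}
By a Calabi-Yau manifold we mean a compact connected K\"ahler manifold whose real first Chern class vanishes. Throughout, $f:X\to Y$ is a holomorphic submersion with connected fibers $X_y=f^{-1}(y)$ between compact connected K\"ahler manifolds. We put $n=\dim X$, $m=\dim Y$ and $d=n-m$, and we write $V=\ker df\subset T_X$ for the vertical tangent bundle. When $K_X$ is trivial, so is each $K_{X_y}$, by adjunction.

Calabi-Yau manifolds carry many interesting fibrations with singular fibers, elliptic K3 surfaces being the first example. Tosatti and Zhang \cite{TZ} showed that submersions, by contrast, are very close to products. The purpose of this note is to give a simpler proof of their main theorem:

\begin{theorem}[Tosatti-Zhang]\label{main}
Suppose that $X$ and $Y$ are projective and that $K_X\cong\mathcal{O}_X$. Let $F$ be a fiber of $f$, so that $F$ is projective and $K_F\cong\mathcal{O}_F$. Then $Y$ has a finite unramified covering $\ti{Y}$, with trivial canonical bundle, such that $X\times_Y\ti{Y}$ and $\ti{Y}\times F$ are biholomorphic over $\ti{Y}$.
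\end{theorem}

Their version for general Calabi-Yau total spaces follows from it:

\begin{theorem}[Tosatti-Zhang]\label{main1}
Suppose that $X$ and $Y$ are projective and that $X$ is Calabi-Yau. Then one can find finite unramified coverings $g:B\times F\to X$ and $h:B\to Y$ satisfying $f\circ g=h\circ\mathrm{pr}_B$, where $B$ and $F$ are projective manifolds with trivial canonical bundle.
\end{theorem}

The same argument handles the K\"ahler case:

\begin{theorem}\label{main2}
Suppose only that $K_X\cong\mathcal{O}_X$. Then $Y$ is Calabi-Yau, and $f$ is a holomorphic fiber bundle whose fiber $F$ has trivial canonical bundle. A covering $\ti{Y}$ as in Theorem \ref{main} exists in each of the following cases:
\begin{itemize}
\item[(a)] $b_1(F)=0$;
\item[(b)] $\pi_1(Y)$ is finite;
\item[(c)] $F$ is a torus, $b_1(Y)=0$, and $\pi_1(Y)$ acts trivially on $H^1(F,\mathbb{R})$.
\end{itemize}
\end{theorem}

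This is \cite[Theorem 1.3]{TZ}, with one change. In place of (b) and (c), that statement has the single condition that $F$ is a torus and $b_1(Y)=0$. This condition is not sufficient, as we show by an example in Remark \ref{counter}.

Let us recall the earlier arguments. The proof in \cite{TZ} starts from a K\"ahler metric on $Y$ whose Ricci form is the Weil-Petersson form, which comes from Yau's theorem \cite{Y}. The period map of the family is shown to be constant by combining the curvature estimates of Griffiths-Schmid for period domains, Lu's theorem on horizontal slices, and a version of the Yau-Royden Schwarz Lemma. Local triviality then follows from the infinitesimal Torelli theorem, Kodaira-Spencer theory and the Fischer-Grauert theorem, and the finite base change is supplied by Koll\'ar-Larsen \cite[Lemma 17]{KL}. For projective manifolds there is an argument of H\"oring \cite[Remark 3.4]{TZ}, which relies on the uniruledness criterion of \cite{BDPP}, the canonical bundle formula, and a theorem of Viehweg-Zuo \cite{VZ}. Another route to isotriviality, through the semisimplicity of monodromy and the hyperbolicity of period domains, is outlined in the introduction of Baudin-Patakfalvi-Zhang \cite{BPZ}, who prove analogous results in positive characteristic.

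The proof below keeps Yau's theorem and uses none of the other results just listed. Fix a Ricci-flat K\"ahler metric on $X$. Sending a holomorphic volume form on a fiber to its de Rham class embeds the line bundle $L=\det V^*$ in a flat vector bundle on $X$. The successive derivatives of $L$ fill out a flat subbundle, which has degree zero, and each step adds a quotient of $T_X^{\otimes k}\otimes L$. As $T_X^{\otimes k}$ is semistable of degree zero, this forces $\deg L\leq 0$, that is, $\deg V\geq 0$. Hence $V$ is parallel, and $f$ is locally the projection of a K\"ahler product. In the projective case, a circle-valued moment map shows that the holonomy of this local product is finite.

The individual steps have precedents. The inequality $\deg L\leq 0$ (Lemma \ref{flat}) is a special case of the theorem of Biswas \cite{Bi1}, \cite[Theorem A]{Bi2} on the semistability of bundles with a holomorphic connection; we give a direct proof. Repeated differentiation of a Hodge line bundle is familiar from \cite{VZ}, where it is combined with the curvature of the Hodge metric, and semistability is used for crystals in \cite{BPZ}. The holomorphic dependence of periods on parameters is classical \cite{Gr}. That a regular foliation with $c_1=0$ on a Calabi-Yau manifold is parallel can be found in Touzet \cite[Lemme 4.1]{Tou}, and circle-valued moment maps are due to McDuff \cite{Mc}. Our contribution is to observe that these elementary facts, applied on $X$ instead of $Y$, prove the whole theorem.

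In section \ref{sect1} we list the textbook results that we use, and reduce Theorems \ref{main} and \ref{main1} to the assertion that $V$ is parallel. Section \ref{sect2} proves that assertion. Section \ref{sect3} contains the proof of Theorem \ref{main2} and the counterexample.

\section{Preliminary results}\label{sect1}

We begin with Theorem \ref{main1}, which is deduced in the same way as in \cite{TZ}.

\begin{proof}[Proof of Theorem \ref{main1} assuming Theorem \ref{main}]
A Calabi-Yau manifold $X$ has a connected finite unramified covering $X'$ with trivial canonical bundle \cite{Be}. By Ehresmann's theorem $X'\to Y$ is a smooth fiber bundle. The connected components of its fibers therefore form a finite unramified covering $Y'$ of $Y$, and $X'\to Y'$ is a holomorphic submersion of projective manifolds with connected fibers. Theorem \ref{main} provides a covering $B\to Y'$ with $X'\times_{Y'}B\cong B\times F$. Take for $g$ and $h$ the induced maps to $X$ and $Y$.
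\end{proof}

By Yau's theorem \cite{Y}, every K\"ahler class on a Calabi-Yau manifold contains a Ricci-flat K\"ahler form. Apart from this, we need three standard facts about a compact connected Ricci-flat K\"ahler manifold $(M,J,\omega)$. The degree of a coherent sheaf $S$ on $M$ is $\deg S=\int_M c_1(S)\wedge\omega^{\dim M-1}$. It is additive in exact sequences, and it vanishes for flat vector bundles.

\begin{itemize}
\item[(A)] (Kobayashi, L\"ubke; see \cite[Chapter V, \S 8]{Ko}.) For $k\geq 0$, coherent subsheaves of $T_M^{\otimes k}$ have degree $\leq 0$. Equivalently, coherent quotients have degree $\geq 0$. A holomorphic subbundle of $T_M$ of degree zero is parallel.
\item[(B)] (Local de Rham splitting; see \cite[IV.5 and IX.8]{KN}.) If $T_M$ is the orthogonal sum of two parallel complex subbundles, then $M$ is locally a product of two K\"ahler manifolds tangent to these subbundles. Both factors are then Ricci-flat.
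\item[(C)] (Myers-Steenrod, Bochner; see \cite[Chapter 1]{Bes}.) The isometry group of $M$ is a compact Lie group. Its Lie algebra is the space of parallel vector fields, which has dimension $b_1(M)$.
\end{itemize}

Fact (A) expresses that curvature decreases in subbundles: the degree of a subbundle is a negative constant times the squared $L^2$ norm of its second fundamental form. In (C), note that parallel vector fields commute and that $J$ takes parallel fields to parallel fields. So the identity component of the isometry group is a torus with $J$-invariant Lie algebra.

In the next two lemmas we assume that $K_X\cong\mathcal{O}_X$, and that $\omega$ is a Ricci-flat K\"ahler metric on $X$ for which $V$ is parallel. We fix a fiber $F$, with the induced metric, and denote by $\hat{Y}$ the universal cover of $Y$.

\begin{lemma}\label{product}
The fiber $F$ is Ricci-flat, $Y$ has a Ricci-flat K\"ahler metric, and there is an action $\rho$ of $\pi_1(Y)$ on $F$ by holomorphic isometries such that
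\begin{equation}\label{susp}
X\cong(\hat{Y}\times F)/\pi_1(Y)
\end{equation}
as K\"ahler manifolds over $Y$. If $\rho$ has finite image, then $\ti{Y}=\hat{Y}/\ker\rho$ is a finite unramified covering of $Y$ with $K_{\ti{Y}}\cong\mathcal{O}_{\ti{Y}}$ and $X\times_Y\ti{Y}\cong\ti{Y}\times F$ over $\ti{Y}$.
\end{lemma}
\begin{proof}
The bundle $H=V^\perp$ is also parallel. By (B), $X$ is covered by products $U\times U'$ of Ricci-flat K\"ahler manifolds, tangent to $H$ and $V$, where $U$ is open in $Y$ and $f$ is the first projection. In particular $F$ is Ricci-flat. The inner product induced on $T_yY$ by $H_x$ is locally constant in $x\in X_y$, hence constant, so the metrics on the sets $U$ glue to a metric on $Y$.

Since $X$ is compact, paths in $Y$ lift to paths tangent to $H$. Since $H$ is integrable, the endpoint of a lift depends only on its starting point and on the homotopy class of the path. This defines a map $\Phi:\hat{Y}\times F\to X$ over $Y$ which takes each $\{\hat{y}\}\times F$ diffeomorphically onto a fiber. In each product chart the lifts keep the $U'$-coordinate fixed, so $\Phi$ is a local holomorphic isometry. Transport around loops gives $\rho$, with $\Phi(\gamma\hat{y},\rho(\gamma)x)=\Phi(\hat{y},x)$, and \eqref{susp} follows.

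By \eqref{susp}, the pullback of $X$ to $\ti{Y}$ is $\ti{Y}\times F$. This is an unramified covering of $X$, so its canonical bundle is trivial. Restricting to $\ti{Y}\times\{x\}$ shows that $K_{\ti{Y}}$ is trivial.
\end{proof}

\begin{lemma}\label{finite}
If the class $[\omega]$ is integral, then $\rho$ has finite image.
\end{lemma}
\begin{proof}
Let $A\cong(\mathbb{R}/\mathbb{Z})^b$ be the identity component of the isometry group of $F$. It has finite index by (C), so after a finite unramified base change we may assume that $\rho$ takes values in $A$. As $A$ is abelian, its action on the second factor in \eqref{susp} descends to $X$. The $b$ circle factors are generated by parallel vertical vector fields $\xi_1,\dots,\xi_b$, whose flows have period $1$.

The $1$-form $\iota_{\xi_j}\omega$ is parallel, hence closed. Its integral over a loop is the integral of $\omega$ over the $2$-torus swept out by that loop under the flow of $\xi_j$, which is an integer. Thus there is a map
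$$u=(u_1,\dots,u_b):X\to(\mathbb{R}/\mathbb{Z})^b,\qquad du_j=\iota_{\xi_j}\omega.$$
Fix $x\in F$. Since $du$ vanishes on $H$, we have $u(\rho(\gamma)x)=u(x)$ for all $\gamma\in\pi_1(Y)$. So the image of $\rho$ lies in a single fiber of the map
$$A\to(\mathbb{R}/\mathbb{Z})^b,\qquad a\mapsto u(ax).$$
The Jacobian matrix of this map is $(\omega(\xi_j,\xi_k))$. It is invertible, because the Lie algebra of $A$ is $J$-invariant and $\omega(\xi,J\xi)>0$ for each of its nonzero elements $\xi$. The map is therefore a local diffeomorphism, and since $A$ is compact its fibers are finite.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sect2}
It remains to prove the following statement.

\begin{theorem}\label{parallel}
If $K_X\cong\mathcal{O}_X$, then $V$ is parallel for every Ricci-flat K\"ahler metric on $X$.
\end{theorem}

Indeed, when $X$ is projective we choose the Ricci-flat metric in the first Chern class of an ample line bundle, and Lemmas \ref{product} and \ref{finite} then give Theorem \ref{main}.

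\begin{proof}
By Ehresmann's theorem, the de Rham groups $H^d(X_y,\mathbb{C})$ form a flat vector bundle on $Y$. Let $E$ be its pullback to $X$, with the holomorphic structure in which flat frames are holomorphic. We claim that $L=\det V^*$ is a holomorphic subbundle of $E$.

Let $\Omega$ be a nowhere vanishing holomorphic $n$-form on $X$. Take a coordinate ball $U\subset Y$ with a smooth trivialization $f^{-1}(U)\cong U\times F$, and regard the coordinates $y_1,\dots,y_m$ as functions on $f^{-1}(U)$. Using a partition of unity, write
$$\Omega=dy_1\wedge\dots\wedge dy_m\wedge\sigma$$
with $\sigma$ a smooth $(d,0)$-form on $f^{-1}(U)$. The restriction $\sigma|_V$ is uniquely determined, and it is a holomorphic frame of $L$. Thus $\sigma_y=\sigma|_{X_y}$ is a holomorphic volume form on $X_y$. It is closed, and its class
$$s(y)=[\sigma_y]\in H^d(F,\mathbb{C})$$
is nonzero because $\int_{X_y}\sigma_y\wedge\ov{\sigma_y}\neq 0$.

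To see that $s$ is holomorphic, let $v$ be the complex vector field $\de/\de\ov{y}_j$ on $U\times F$. Since $dy_k(v)=0$ for all $k$, we have
$$0=\iota_v d\Omega=dy_1\wedge\dots\wedge dy_m\wedge\iota_v d\sigma.$$
So $\iota_vd\sigma$ lies in the ideal generated by the $dy_k$, and it restricts to zero on each fiber. By Cartan's formula $\de\sigma_y/\de\ov{y}_j=(d\iota_v\sigma)|_{X_y}$, which is exact. Hence $\de s/\de\ov{y}_j=0$.

A change of coordinates on $U$ multiplies $\sigma|_V$ and $s$ by the same Jacobian factor. Therefore $\sigma|_V\mapsto f^*s$ defines a global holomorphic bundle map $L\to E$ without zeros, which proves the claim.

Lemma \ref{flat} below now gives $\deg V=-\deg L\geq 0$. By (A), $V$ has degree zero and is parallel.
\end{proof}

We are left with the special case of Biswas' theorem that was used in the last step.

\begin{lemma}\label{flat}
Let $X$ be a compact connected Ricci-flat K\"ahler manifold, and let $(E,D)$ be a flat complex vector bundle on $X$. Then every holomorphic line subbundle $L\subset E$ satisfies $\deg L\leq 0$.
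\end{lemma}
\begin{proof}
Put $E_{-1}=0$ and $E_0=L$. For $k\geq 0$, let $E_{k+1}\subset E$ be the $\mathcal{O}_X$-submodule generated by $E_k$ and by the derivatives $D_v e$ of local sections $e$ of $E_k$ along local holomorphic vector fields $v$.

In coordinates and a flat frame near a point $x$, a generator of $L$ is a holomorphic function $s$ with values in $\mathbb{C}^r$, where $r=\rank E$. The sheaf $E_k$ is generated by the partial derivatives of $s$ of order at most $k$, so it is coherent. Let $W\subset\mathbb{C}^r$ be spanned by the Taylor coefficients of $s$ at $x$. Near $x$, all the derivatives of $s$ take values in $W$, and finitely many of them form a frame of $\mathcal{O}_X\otimes W$. So on a neighborhood of $x$ we have $E_k=\mathcal{O}_X\otimes W$ for all large $k$. By compactness, some $E_N$ is a flat subbundle of $E$, and therefore $\deg E_N=0$.

Let $Q_k=E_k/E_{k-1}$. By the Leibniz rule, $v\otimes e\mapsto D_ve$ induces an $\mathcal{O}_X$-linear surjection $T_X\otimes Q_k\to Q_{k+1}$. Since $Q_0=L$, it follows that $Q_k\otimes L^{-1}$ is a quotient of $T_X^{\otimes k}$. By (A) it has nonnegative degree, which means that $\deg Q_k\geq\rank Q_k\cdot\deg L$. Summing over $k$, we obtain
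$$0=\deg E_N=\sum_{k=0}^N\deg Q_k\geq\rank E_N\cdot\deg L.$$
As $\rank E_N\geq 1$, the lemma follows.
\end{proof}

\begin{rk}
The absence of singular fibers is what makes the flat bundle $E$ exist on all of $X$. For an elliptic K3 surface $f:X\to\mathbb{P}^1$ it exists only away from the singular fibers, and the relative canonical bundle $f^*\mathcal{O}_{\mathbb{P}^1}(2)$ has positive degree.
\end{rk}

\section{The K\"ahler case}\label{sect3}
Projectivity was needed only in order to apply Lemma \ref{finite}, so little has to be added.

\begin{proof}[Proof of Theorem \ref{main2}]
Choose any Ricci-flat K\"ahler metric on $X$. By Theorem \ref{parallel} and Lemma \ref{product}, $Y$ is Calabi-Yau, $f$ is a holomorphic fiber bundle, and it suffices to check that $\rho$ has finite image in the three listed cases. In case (a), the isometry group of $F$ is finite by (C). Case (b) is clear. In case (c), each $\rho(\gamma)$ is an automorphism of a complex torus which acts trivially on $H^1$, so it is a translation. Hence $\rho$ factors through $H_1(Y,\mathbb{Z})$, which is finite because $b_1(Y)=0$.
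\end{proof}

\begin{rk}\label{counter}
The hypothesis on the action of $\pi_1(Y)$ in (c) cannot be dropped. The proof of \cite[Theorem 4.1]{TZ} infers from $b_1(Y)=0$ that $\pi_1(Y)$ is finite, and this fails for certain free quotients of tori. We obtain a counterexample by carrying out the irrational twist of \cite[Remark 4.2]{TZ} over Igusa's threefold (see \cite{OS}).

Let $C=\mathbb{C}/\mathbb{Z}[i]$, and let $\Gamma$ be the group of affine maps of $\mathbb{C}^3$ generated by the lattice $\Lambda=\mathbb{Z}[i]^3$ and by
$$\alpha(z)=(z_1+\tfrac12,-z_2,-z_3),\qquad \beta(z)=(-z_1,z_2+\tfrac12,-z_3+\tfrac12).$$
Then $\Gamma/\Lambda\cong(\mathbb{Z}/2)^2$ acts freely on $C^3$, since each of $\alpha,\beta,\alpha\beta$ translates one coordinate by $\pm\frac12$. No nonzero constant $1$-form is invariant, so $Y=\mathbb{C}^3/\Gamma$ is a projective manifold with $b_1(Y)=0$.

Each $\gamma\in\Gamma$ acts on the first coordinate by $z_1\mapsto\ve_\gamma z_1+c_\gamma$, with $\ve_\gamma=\pm1$. Since $c_{\gamma\delta}=\ve_\gamma c_\delta+c_\gamma$, the formula
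$$\rho(\gamma)(w_1,w_2)=(\ve_\gamma w_1+\sqrt{2}\,\mathrm{Im}\,c_\gamma,\ \ve_\gamma w_2)$$
defines an action of $\Gamma$ on the torus $F=C^2$. The flat metric and the form $dz_1\wedge dz_2\wedge dz_3\wedge dw_1\wedge dw_2$ descend to $X=(\mathbb{C}^3\times F)/\Gamma$. So $X$ is a compact K\"ahler manifold with trivial canonical bundle, and it is a holomorphic fiber bundle over $Y$ with fiber $F$.

Suppose that this bundle became trivial on a finite unramified covering of $Y$. It would then have a holomorphic section over $\mathbb{C}^3/N\Lambda$ for some integer $N\geq 1$. Restricting the first component of the section to the $z_1$-axis and lifting it to $\mathbb{C}$, we would get an entire function $\phi$ with
$$\phi(z+\lambda)-\phi(z)\in\sqrt{2}\,\mathrm{Im}\,\lambda+\mathbb{Z}[i]\qquad\text{for all }z\in\mathbb{C},\ \lambda\in N\mathbb{Z}[i].$$
The left side is then independent of $z$, so $\phi'$ is doubly periodic and equal to a constant $\mu$. Taking $\lambda=N$ and $\lambda=iN$ gives $\mu N\in\mathbb{Z}[i]$ and $i\mu N-\sqrt{2}N\in\mathbb{Z}[i]$. Thus $\sqrt{2}N\in\mathbb{Z}[i]$, which is absurd.
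\end{rk}

\end{document}
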